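\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\good}{\bar{\kappa}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dec}{\mathrm{Dec}}
\allowdisplaybreaks

\begin{document}
\title{Secure Estimation and Control of Nonlinear Systems: Oracle-Optimal Guarantees against Sensor Attacks with $k+1$ Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation and feedback control of a noisy nonlinear system when an adversary controls an unknown set of at most $k$ of its $p$ sensors. Under a sparse observability condition, we show that a causal controller attains the optimal long-run cost of an oracle that knows the attacked set. The sensors have independent noises, and the model and cost are otherwise subject only to compactness and continuity. The controller traces any excess cost to an individual attacked sensor. For any prescribed accuracy it therefore needs $k+1$ attack-free filters or policies, in place of a bank of $\binom{p}{k}$. For linear Gaussian plants, stable or not, the same principle gives the oracle's estimation error and LQG cost from a single Kalman filter and a decoder for bounded noise.
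\end{abstract}

\section{Introduction}
A cyber-physical system with many sensors should keep working when an adversary takes over a few of them. The best one can hope for is that a lying sensor costs no more than a dead one, so that the system performs as if an oracle had named the attacked sensors. In this paper we show that this is achievable for general nonlinear stochastic systems in closed loop, without running a filter for each possible attacked set.

Earlier work on attacks against $k$ out of $p$ sensors falls into three groups.
The first treats linear systems with no noise or bounded noise. The state can be recovered exactly when the system remains observable after any $2k$ sensors are deleted \cite{FTD,ST}, and bounded noise then leads to bounded error \cite{NM,LSE}. Reconstruction is NP-hard in general, and is polynomial when all eigenvalues have geometric multiplicity one \cite{MMST}.
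The second group builds secure observers for classes of nonlinear systems \cite{KLSES,CSH,KLSJ}. Its guarantees concern convergence or boundedness of the error, and not optimality.
The third group treats stochastic noise and contains the work closest to ours. For linear Gaussian systems, Mishra \emph{et al.} \cite{Mishra15} run $\binom{p}{k}$ Kalman filters over a time window and select one at the end of it. Their error bound is the Kalman error of the \emph{worst} set of $p-k$ sensors. In \cite{Mishra17} they accelerate the subset search with satisfiability solvers. Static and memoryless problems are studied in \cite{RMCJ,ASNP}, and watermarking of linear control loops in \cite{SK}.

We know of no earlier result that attains the oracle's cost for nonlinear dynamics. The next example shows the difficulty and the idea that resolves it.

\begin{example}
An angle evolves as $x(t+1)=x(t)+\sin x(t)+u(t)+w(t)$ modulo $2\pi$ and must be held near zero. Each of $p=2k+1$ sensors reports $(\cos x,\sin x)$ in Gaussian noise. Passing the median report to a controller is robust, but discards information. Testing each sensor separately is insufficient, because the attacked sensors can each have the correct law while sharing their noise.

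Instead, run the optimal attack-free controller. Imagine replacing the current reports by fresh honest ones, one sensor at a time, and record each change in the expected future cost. These $p$ differences add up to the damage done by the attack. For a good sensor the difference has mean zero, so some attacked sensor carries at least a $1/k$ share of the damage. The differences depend on the hidden state, but by deconvolution every good sensor supplies an accurate estimate of their time averages. The median of \emph{these} estimates exposes an attacked sensor. We remove it and continue, which happens at most $k$ times.
\end{example}

Our contributions are the following.
\begin{itemize}
\item We show that sparse observability, formulated for probability laws, lets a causal controller match the oracle for every attacked set. In particular, nothing is lost asymptotically when there is no attack.
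\item We give a finite-time reduction that secures any family of attack-free filters or controllers and uses at most $k+1$ of them.
\item For linear Gaussian plants, we reduce oracle-optimal filtering and LQG control to decoding in bounded noise. This takes polynomial time when geometric multiplicities are bounded.
\item We show that the pointwise observability condition of the noiseless theory is not sufficient. For almost every finite hidden Markov model, the exact threshold is $k<p/2$.
\end{itemize}

Several tools are borrowed. Our decomposition of the cost combines the performance difference identity \cite{KL} with the hybrid argument of traitor tracing \cite{BSW}. Alon \emph{et al.} \cite{AGHSS} identify a single deviator in a fully observed random process, whereas we face a coalition and a hidden state. Removing identified users one at a time also appears in \cite{ASNP}. Observability in law and its Hahn--Banach dual are due to van Handel \cite{vH}, and recursive majority voting goes back to \cite{LSP}.

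Section~\ref{sec:setup} gives the setup and Section~\ref{sec:main} states the results. Sections~\ref{sec:nonlinear} and~\ref{sec:linear} treat nonlinear and linear systems. Section~\ref{sec:coding} constructs the decoders used in both.

\section{Setup}\label{sec:setup}
\subsection{System model}
The state $x(t)$ and input $u(t)$ lie in compact metric spaces $\X$ and $\U$, with $|\X|\ge2$. The outputs lie in standard Borel spaces. Write $[j]=\{1,\dots,j\}$. A \emph{$k$-adversary}, $k\ge1$, controls a fixed unknown set $\kappa\subseteq[p]$ with $|\kappa|\le k$. The sensors in $\good=[p]\setminus\kappa$ are \emph{good}. The known model is
\begin{equation}\label{eq:model}
\begin{split}
x(t+1)&\sim P(\cdot\mid x(t),u(t)),\\
y_j(t)&\sim G_j(\cdot\mid x(t)),\qquad j\in\good,
\end{split}
\end{equation}
where each draw uses independent randomness. We assume that $P$ is weakly continuous in $(x,u)$ and that each $G_j$ is continuous in total variation.

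This covers finite-state models. It also covers $x(t+1)=f(x,u,w)$ and $y_j=h_j(x)+v_j$ on a compact state space, with $f$ and $h_j$ continuous, any i.i.d.\ process noise, and independent sensor noises that have densities. No ergodicity is assumed.

\subsection{Estimation and control}
The cost $c:\X\times\U\to[0,1]$ is continuous, and $c(t)$ stands for $c(x(t),u(t))$. Filtering is the case in which $u(t)$ is an estimate and $P$ does not depend on it.

A \emph{policy on} $\s\subseteq[p]$ chooses $u(t)$ as a measurable function of $y_{\s}(0),\dots,y_{\s}(t)$ and of independent coins tossed at times $0,\dots,t$. A \emph{controller} is a policy on $[p]$. With expectations taken in the attack-free system, put
\begin{equation}
J_H(\pi)=\sup_{x\in\X}\frac1H\,\E^\pi_x\sum_{t<H}c(t),\quad
J(\s)=\inf_{H,\ \pi\text{ on }\s}J_H(\pi).
\end{equation}
Thus $J(\good)$ is the optimal cost of the oracle. Clearly $J(\s)\le J(\good)$ if $\s\supseteq\good$. Repeating an $H$-step policy does not increase its value, so in the infimum $H$ may be replaced by any multiple of itself.

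For a few statements we use the mixing condition
\begin{equation}\label{eq:mix}
\alpha\nu\le P(\cdot\mid x,u)\le\alpha^{-1}\nu\quad\text{for all }x,u,
\end{equation}
where $\nu$ is a probability law and $\alpha>0$. Under \eqref{eq:mix}, $J(\s)$ is the usual optimal average cost from every initial law (Lemma~\ref{lem:mix}).

\subsection{Causal knowledge assumptions}
At time $t$ the adversary chooses $y_\kappa(t)$ as any randomized measurable function of $x(0),\dots,x(t)$ and of all earlier inputs and outputs. It knows the model and the controller's algorithm. It does not see the good outputs of time $t$ before reporting, and it does not see the controller's coins. These are the counterparts of the filtering assumptions (A3)--(A4) of \cite{Mishra15}. The prediction assumptions (A1)--(A2) are treated in Appendix~\ref{app:pred}.

\subsection{Sparse observability condition}
A set $W\subseteq[p]$ is \emph{observable} if, for any two distinct laws of $x(0)$, some finite input sequence gives the attack-free outputs of $W$ different laws. For example, $W$ is observable if $(h_j)_{j\in W}$ is injective and the sensor noise is Gaussian. Let $\theta$ be the least integer such that all sets of $\theta$ sensors are observable. The sparse observability condition is
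\begin{equation}\label{eq:sparse}
\theta\le p-2k.
\end{equation}

\subsection{Linear Gaussian systems}
We treat separately the noncompact model of \cite{Mishra15}, with inputs added:
\begin{equation}\label{eq:lin}
\begin{split}
x(t+1)&=Ax(t)+Bu(t)+w(t),\\
y_j(t)&=c_j^\top x(t)+v_j(t),\qquad j\in\good.
\end{split}
\end{equation}
Here $x(t)\in\R^n$ and $\|x(0)\|\le R_0$. The noises $w(t)\sim\mathcal N(0,\sigma_w^2I)$ and $v_j(t)\sim\mathcal N(0,\sigma_v^2)$ are independent, with $\sigma_w,\sigma_v>0$. The matrix $C$ has rows $c_j^\top$, and $O_j$ has rows $c_j^\top A^i$, $0\le i<n$. Observability is now the Kalman rank condition, so \eqref{eq:sparse} is the condition of \cite{Mishra15}.

For an observable set $\s$, let $K_\s$, $P_\s$ and $\Sigma_\s$ be the steady-state Kalman gain, prediction covariance and filtering covariance. The matrix $\Phi_\s=A(I-K_\s C_\s)$ is stable, and $\Sigma_\s$ decreases as $\s$ grows \cite{KSH}. A \emph{decoder with gain $\Gamma$} is a map $\Dec:(\R^n)^p\to\R^n$ such that, for all $Y$, $\xi$ and $|\kappa|\le k$,
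\begin{equation}\label{eq:dec}
\|\Dec(Y)-\xi\|\le\Gamma\max_{j\in\good}\|Y_j-O_j\xi\|.
\end{equation}

\section{Main results}\label{sec:main}
We give three achievability results and then their limits. A controller \emph{matches the oracle} if $\limsup_T\frac1T\E\sum_{t<T}c(t)\le J(\good)$ for every $k$-adversary and every initial law.

\begin{theorem}[\textbf{Achievability}]\label{thm:ach}
If the system \eqref{eq:model} satisfies \eqref{eq:sparse}, then some controller matches the oracle, uniformly over adversaries and initial laws. For every $k$-adversary and initial state it also satisfies
\begin{equation}
\limsup_{T\to\infty}\frac1T\sum_{t<T}c(t)\le J(\good)\quad\text{almost surely}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:ach} follows from a finite-time reduction. The reduction uses a voting tree of depth $d$ with at most $\Lambda=(2k+1)^d$ leaves. Section~\ref{sec:coding} shows that one can always take $d\le\theta$. One can take $d\le m-1$ if there are $m$ states, and $d=1$ if $p\ge(2k+1)\theta$.

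\begin{theorem}[\textbf{$k+1$ policies suffice}]\label{thm:red}
Assume \eqref{eq:sparse}, and fix $H\ge1$ and $\epsilon,\delta\in(0,1)$. There are constants $L,\gamma\ge1$, depending only on the model, the cost, $k$, $H$ and $\epsilon$, with the following property. For each $\s$, let $\pi_\s$ be any $H$-step policy on $\s$. Against every $k$-adversary and from every initial state, with probability at least $1-\delta$, Algorithm~\ref{alg:main}
\begin{enumerate}
\item never removes a good sensor, and so uses at most $k+1$ of the policies $\pi_\s$; and
\item satisfies, for all $T\ge1$ and $N=\lceil T/H\rceil$,
\begin{equation}\label{eq:finite}
\sum_{t<T}c(t)\le NH(\bar J+3\epsilon)+(3k+1)M\sqrt{2N\lambda_N}.
\end{equation}
\end{enumerate}
Here $\bar J=\max_{\s\supseteq\good}J_H(\pi_\s)$ and
\begin{equation}
M=\frac{\gamma H(H+L)}{\epsilon},\qquad
\lambda_N=\log\frac{4(p\Lambda+1)N^2}{\delta}.
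\end{equation}
The algorithm uses at most $2p\Lambda$ simulated runs of the current policy per $H$ steps. If $\X$ is finite, $L$ and $\gamma$ do not depend on $H$ or $\epsilon$.
\end{theorem}

The policies are black boxes and need not be optimal. They may be particle filters or model predictive controllers, for instance. For fixed $\theta$, or a fixed number of states, the number of simulations is polynomial in $p$ and $k$. The constants $L$ and $\gamma$ measure how well conditioned the observable sets are, and they may be large.

\begin{theorem}[\textbf{Linear systems}]\label{thm:lin}
Let \eqref{eq:lin} satisfy \eqref{eq:sparse}. Fix a decoder, a horizon $T$ and $\delta\in(0,1)$, and put $\ell=\log(4npT/\delta)$. Algorithm~\ref{alg:lin} is causal. It makes $O(np)$ decoder calls and polynomially many other arithmetic operations per step, and solves one Riccati equation each time its filter is started. For every causal input law and every $k$-adversary, with probability at least $1-\delta$ the filter is restarted at most $k$ times and the filtering error $f(t)$ satisfies
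\begin{equation}\label{eq:cov}
\sum_{t<T}f(t)f(t)^\top\preceq T\,\Sigma_{\good}+C_0\sqrt T\,\ell\,I.
\end{equation}
The constant $C_0$ is polynomial in $n$, $p$, $\Gamma$, $R_0$, $\sigma_w$, $\sigma_v$, $\|C\|$, $\max_{i\le n}\|A^i\|$ and $\max_{\s\supseteq\good}(\|K_\s\|+\sum_{i\ge0}\|\Phi_\s^i\|)$.

Suppose also that $(A,B)$ is stabilizable and that the LQR gain for weights $Q_x,Q_u\succ0$ is applied to the estimate. Then, with probability at least $1-2\delta$, the total quadratic cost is at most $T$ times the optimal LQG cost for the sensors $\good$, plus $O(\sqrt T\ell)$.
\end{theorem}

If all eigenvalues of $A$ have geometric multiplicity at most $g$, Lemma~\ref{lem:lindec} gives a decoder built from $n(2k+1)^g$ linear maps. For fixed $g$ the whole algorithm is then polynomial.

\begin{theorem}[\textbf{Impossibility}]\label{thm:imp}
\begin{enumerate}
\item[(a)] If the attacked sensors report constants, then every controller has $\sup_x\frac1T\E_x\sum_{t<T}c(t)\ge J(\good)$ for all $T$.
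\item[(b)] There is a system with $p=3$ and $k=1$ in which each sensor alone gives different output laws to different initial \emph{states}, but no controller matches the oracle.
\item[(c)] There is a system with $p=3$ and $k=\theta=1$ in which no controller matches the oracle if the adversary sees the current good outputs.
\end{enumerate}
\end{theorem}

Part (a) holds because a controller facing constant reports is a policy on $\good$. It shows that Theorem~\ref{thm:ach} is optimal for each attacked set separately. Parts (b) and (c), and the next corollary, are proved in Appendix~\ref{app:imp}.

\begin{corollary}\label{cor:hmm}
Consider hidden Markov models with $m\ge2$ states and fixed finite output alphabets of size at least two. Let $u$ be a probability vector and $c(x,u)=\frac12\|u-\mathbf 1_x\|^2$, where $\mathbf 1_x$ is the unit vector at $x$. For Lebesgue-almost every $(P,G_1,\dots,G_p)$, the oracle can be matched if and only if $k<p/2$. In that case $k+1$ Bayes filters give average cost at most $J(\good)+\epsilon$, with probability at least $1-\delta$, after a number of steps and operations polynomial in $m$, $p$, $\gamma$, $1/\alpha$, $1/\epsilon$ and $\log(1/\delta)$.
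\end{corollary}

\section{Secure estimation and control: nonlinear systems}\label{sec:nonlinear}
We first split the damage done by an attack among the sensors. We then show how to measure each share without seeing the state, and finally give the algorithm and its analysis.

\subsection{Assigning the excess cost to sensors}
Fix an $H$-step policy $\pi$ on $\s$. Its history $h(\tau)$ consists of the outputs and coins before step $\tau$.

For $E\subseteq[p]$, a \emph{rollout} $R^E_\tau(x,h,y)$ is the following simulation. Start at step $\tau$ with state $x$ and history $h$. For the outputs at step $\tau$, keep $y_j$ for $j\in E$ and draw the others afresh from $G_j(\cdot\mid x)$. Run $\pi$ on the attack-free model through step $H-1$ and return the total cost. Let $Q^E_\tau(x,h,y)\in[0,H]$ be the mean of the rollout, and let $Q^E_H=0$.

Now run $\pi$ against a $k$-adversary. Write $q^E_\tau=\E\,Q^E_\tau(x(\tau),h(\tau),y(\tau))$, and define the \emph{blame} of sensor $j$ as
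\begin{equation}\label{eq:blame}
b_j=\sum_{\tau<H}\big(q_\tau^{[j]}-q_\tau^{[j-1]}\big).
\end{equation}

\begin{lemma}\label{lem:blame}
If $W\subseteq\good$, then $q^E_\tau=q^{E\setminus W}_\tau$ for all $E$ and $\tau$. Moreover, $|b_j|\le H^2$, $b_j=0$ unless $j\in\kappa\cap\s$, and
\begin{equation}\label{eq:decomp}
\E\sum_{\tau<H}c(\tau)\le HJ_H(\pi)+\sum_{j\in\kappa}b_j.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Condition on $x(\tau)$, $h(\tau)$ and the step-$\tau$ outputs outside $W$. The outputs of $W$ then have law $\prod_{j\in W}G_j(\cdot\mid x(\tau))$, so drawing them afresh does not change the mean. This proves the first claim. Taking $W=\{j\}$ gives $b_j=0$ for good $j$. If $j\notin\s$, the policy ignores $y_j$, and again $b_j=0$. Each term of \eqref{eq:blame} is at most $H$ in absolute value.

Once $y(\tau)$ is given, the input and the next state are generated as in the attack-free model. Hence $q^{[p]}_\tau=\E\,c(\tau)+q^\emptyset_{\tau+1}$, and
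\[
\E\sum_{\tau<H}c(\tau)=q_0^\emptyset+\sum_{\tau<H}\big(q^{[p]}_\tau-q^\emptyset_\tau\big)=q_0^\emptyset+\sum_{j=1}^pb_j .
\]
Finally, $q_0^\emptyset$ is an attack-free cost of $\pi$, so it is at most $HJ_H(\pi)$.
\end{IEEEproof}

\subsection{Signed samples of the hidden state}
A rollout must start from the true state, which is unknown. We replace it by a random state with a signed weight.

Call a family in $C(\X)$ \emph{precompact} if it is bounded and equicontinuous. Let $\mathcal D$ consist of all functions $Q^E_\tau(\cdot,h,y)$, over all $H$-step policies and all $E,\tau,h,y$.

\begin{lemma}\label{lem:equi}
The family $\mathcal D$ is precompact. Also, for a fixed finite input sequence, the mean of any bounded measurable function of the attack-free outputs is continuous in the initial state.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal F$ be precompact. Each of the following operations produces another precompact family.

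(i) Form $\int f\,dP(\cdot\mid x,u)$ for $f\in\mathcal F$ and $u\in\U$, with or without adding $c(x,u)$. Weak continuity of $P$ and compactness of $\X\times\U$ make this a continuous map from the compact set $\overline{\mathcal F}\times\U$ into $C(\X)$. The Arzel\`a--Ascoli theorem gives the claim.

(ii) Form $\int f_z(x)\,G_j(dz\mid x)$ for any measurable choice of $f_z\in\mathcal F$. Its values at $x$ and $x'$ differ by at most
\[
\sup_{f\in\mathcal F}|f(x)-f(x')|+2\sup_{f\in\mathcal F}\|f\|_\infty\,d_{TV}\big(G_j(\cdot|x),G_j(\cdot|x')\big).
\]

(iii) Average over a coin. This is (ii) with a law that does not depend on $x$.

By backward recursion, the functions in the lemma arise from constants through a bounded number of these operations.
\end{IEEEproof}

\begin{lemma}\label{lem:signed}
Fix finitely many observable sets $W$ and $\beta>0$. There are $L,\gamma\ge1$ and a finite list of input words in $\U^L$ with the following property. Start the attack-free plant at $x$ and apply a uniformly random word from the list. From the word, the first $L$ outputs of $W$ and fresh coins, one can compute $(\xi_W,\psi_W)\in\X\times[-\gamma,\gamma]$ such that
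\begin{equation}\label{eq:signed}
\big|\E_x[\psi_Wf(\xi_W)]-f(x)\big|\le\beta
\end{equation}
for all $f\in\mathcal D$ and $x\in\X$. If $\X$ is finite, one can take $\beta=0$ for all functions $f$.
\end{lemma}
\begin{IEEEproof}
The first step follows \cite{vH}. Let $\mathcal V_W$ be the span of the functions $x\mapsto\E_x\varphi$, where an input word is fixed and $\varphi$ is a bounded function of the outputs of $W$. By Lemma~\ref{lem:equi}, $\mathcal V_W\subseteq C(\X)$. A signed measure annihilating $\mathcal V_W$ annihilates the constants, so it is a multiple of a difference of two probability laws. If it is nonzero, these laws are distinct and give the same output laws, contradicting observability. By the Riesz and Hahn--Banach theorems, $\mathcal V_W$ is dense in $C(\X)$.

Equicontinuity gives points $\xi_1,\dots,\xi_D$ and a continuous partition of unity $\chi_1,\dots,\chi_D$ with $\|f-\sum_af(\xi_a)\chi_a\|_\infty\le\beta/2$ for all $f\in\mathcal D$. For each $W$, approximate each $\chi_a$ within $\beta/(2DH)$ by an element of $\mathcal V_W$.

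Only finitely many words occur. Pad them to a common length $L$, put them in one list, and multiply each $\varphi$ by the length of the list. This gives bounded functions $\varphi_{W,a}$ of the random word and the outputs of $W$ such that
\[
|\E_x\varphi_{W,a}-\chi_a(x)|\le\beta/(2DH).
\]
Draw $a$ uniformly from $[D]$ and return $(\xi_a,D\varphi_{W,a})$. Since $|f|\le H$, \eqref{eq:signed} follows.

If $\X$ is finite, then $\mathcal V_W=\R^\X$. We take the $\chi_a$ to be the indicators of the states, and both approximations are exact.
\end{IEEEproof}

\subsection{Secure control algorithm}
The voting tree of Section~\ref{sec:coding} supplies at most $\Lambda$ observable sets $W$, called \emph{leaves}. It also supplies a \emph{nested median}, which combines one number from each leaf. If the numbers at all leaves $W\subseteq\good$ lie in an interval, so does the nested median (Lemma~\ref{lem:tree}).

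Apply Lemma~\ref{lem:signed} to the leaves with $\beta=\epsilon/(2k)$, and set
\begin{equation}
\eta=\frac{\epsilon H}{H+L},\qquad r_N=\frac{NH\epsilon}{k}+M\sqrt{2N\lambda_N}.
\end{equation}
Algorithm~\ref{alg:main} works in rounds. Each round starts the current policy from an empty history, and steps are numbered within the round.

\begin{algorithm}[t]
\caption{\textsc{Secure Control -- nonlinear case}}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $\s=[p]$, and $S_{j,W}=0$ for all $j$ and all leaves $W$.
\FOR{$N=1,2,\dots$}
\STATE With probability $1-\eta$, play an \emph{ordinary round}: run $\pi_\s$ for $H$ steps.
\STATE Otherwise play an \emph{audit}. Draw $\tau$ uniformly from $\{0,\dots,H-1\}$ and run $\pi_\s$ until $y(\tau)$ arrives. Apply a random word from Lemma~\ref{lem:signed}, then any fixed input until the round has lasted $H+L$ steps.
\STATE After an audit, compute $(\xi_W,\psi_W)$ for each leaf from $y_W(\tau),\dots,y_W(\tau+L-1)$. For each $j\in\s$, add
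\[Z_{j,W}=\tfrac H\eta\,\psi_W\big(R_\tau^{[j]\setminus W}-R_\tau^{[j-1]\setminus W}\big)\]
to $S_{j,W}$, using rollouts from $(\xi_W,h(\tau),y(\tau))$.
\STATE Remove from $\s$ every $j$ for which the nested median of $(S_{j,W})_W$ exceeds $r_N$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The rollouts for a leaf $W$ discard the current outputs of $W$. This matters because those outputs have already been used to form $(\xi_W,\psi_W)$.

\subsection{Performance analysis}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:red}]
Let $\mathcal F_i$ contain everything before round $i$, together with the state at its first step. Let $b_j(i)$ be the blame \eqref{eq:blame} for the current policy, conditional on $\mathcal F_i$ and on the round being ordinary. Put $Z_{j,W}(i)=0$ if the round is ordinary or $j$ has been removed. In all cases $|Z_{j,W}(i)|\le\gamma H^2/\eta=M$.

\emph{Step 1: good leaves measure the blame.}
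Let $W\subseteq\good$ and $j\in\s$. The coins are private, so in an audit at step $\tau$ the triple $(x(\tau),h(\tau),y(\tau))$ has the same law as in an ordinary round.

Condition on $\mathcal F_i$, on an audit at $\tau$, and on $x(\tau)$, $h(\tau)$ and the step-$\tau$ outputs outside $W$. This fixes the function $f=Q_\tau^{E\setminus W}(\cdot,h(\tau),y(\tau))\in\mathcal D$. The word is applied in open loop, so the outputs of $W$ from step $\tau$ onward have their attack-free law from $x(\tau)$. By \eqref{eq:signed}, the conditional mean of $\psi_WR_\tau^{E\setminus W}$ is within $\beta$ of $f(x(\tau))$.

Averaging over the state, history and outputs, the mean of $\psi_WR_\tau^{E\setminus W}$ is within $\beta$ of $q_\tau^{E\setminus W}$. This equals $q_\tau^E$ by Lemma~\ref{lem:blame}. An audit at a given $\tau$ has probability $\eta/H$, so
\begin{equation}\label{eq:bias}
\big|\E[Z_{j,W}(i)\mid\mathcal F_i]-b_j(i)\big|\le2H\beta=H\epsilon/k .
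\end{equation}
For $j\notin\s$ both terms on the left vanish.

\emph{Step 2: concentration.}
The variables $Z_{j,W}(i)$ and the cost of round $i$ lie in $[-M,M]$. Consider any one of these at most $p\Lambda+1$ sequences. By the Azuma--Hoeffding inequality, its sum over $i\le N$ differs from the sum of its conditional means by more than $M\sqrt{2N\lambda_N}$ with probability at most $2e^{-\lambda_N}$. Summing over the sequences and over $N$ gives at most $\frac\delta2\sum_NN^{-2}<\delta$.

Assume from now on that no such deviation occurs. Put $B_j(N)=\sum_{i\le N}b_j(i)$, and let $\hat B_j(N)$ be the nested median after round $N$. By \eqref{eq:bias} and Lemma~\ref{lem:tree},
\begin{equation}\label{eq:track}
|\hat B_j(N)-B_j(N)|\le r_N\quad\text{for all }j\text{ and }N.
\end{equation}

\emph{Step 3: removals.}
A good sensor has $B_j(N)=0$, so by \eqref{eq:track} it is never removed. This proves the first claim, and shows that $\s\supseteq\good$ throughout.

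For an attacked sensor $j$, let $N'\le N$ be the last round in which $j\in\s$. Either $N'=1$, or $j$ passed the test after round $N'-1$. In both cases $B_j(N'-1)\le2r_N$. Its blame is zero after round $N'$, so
\begin{equation}\label{eq:cap}
B_j(N)\le2r_N+H^2\le2r_N+M.
\end{equation}

\emph{Step 4: cost.}
Audits contribute at most $\eta(H+L)=\epsilon H$ to the conditional mean cost of a round. By \eqref{eq:decomp}, that mean is at most $H\bar J+\epsilon H+\sum_{j\in\kappa}b_j(i)$. By Step 2 and \eqref{eq:cap}, the first $N$ rounds cost at most
\[
NH(\bar J+\epsilon)+k(2r_N+M)+M\sqrt{2N\lambda_N}.
\]
This is at most the right side of \eqref{eq:finite}. Every round lasts at least $H$ steps and costs are nonnegative, so \eqref{eq:finite} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
For $a=1,2,\dots$, let $\epsilon_a=\delta_a=2^{-a}$. Choose a common horizon $H_a$ and policies with $J_{H_a}(\pi_\s)\le J(\s)+\epsilon_a$ for all $\s$. Then $\bar J\le J(\good)+\epsilon_a$. Hence the right side of \eqref{eq:finite} is at most $T(J(\good)+5\epsilon_a)+D_a$ for all $T$. The constant $D_a\ge1$ does not depend on the adversary or the initial state.

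In stage $a$, run Algorithm~\ref{alg:main} afresh with these parameters for $T_a=\lceil D_{a+1}/\epsilon_a\rceil$ steps. Theorem~\ref{thm:red} applies to each stage conditionally on the past. By the Borel--Cantelli lemma, its conclusion almost surely holds in all but finitely many stages.

Let $t_a$ be the time spent in stage $a$ before time $T$. Since $D_{a+1}\le\epsilon_aT_a$, the total cost is almost surely at most
\[
TJ(\good)+6\sum_at_a\epsilon_a+O(1)=TJ(\good)+o(T).
\]
In expectation, the failure event of stage $a$ adds at most $\delta_at_a$. The expected cost is therefore at most $TJ(\good)+7\sum_at_a\epsilon_a+D_1$, which is the uniform claim.
\end{IEEEproof}

\section{Secure estimation and control: linear systems}\label{sec:linear}
For a linear system the cost is quadratic, so blame can be read from second moments and no probing is needed. Let $\tilde v_j=y_j-c_j^\top x$ be the \emph{effective noise} of sensor $j$, whether good or attacked. For a good sensor, $\tilde v_j$ has variance $\sigma_v^2$ and is uncorrelated with the prediction error and with the other effective noises. If all sensors in use have these properties, the Kalman filter has its nominal error. We measure the hidden correlations by decoding their sums over time.

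\paragraph*{Additional notation}
Let $Y_j(t)$ be the vector $(y_j(t),\dots,y_j(t+n-1))^\top$ minus the known response to $u(t),\dots,u(t+n-2)$. For a good sensor,
\begin{equation}
Y_j(t)=O_jx(t)+z_j(t).
\end{equation}
Here $z_j(t)$ is a linear function of the noises at times $t,\dots,t+n-1$, and its first entry is $v_j(t)$.

The \emph{coarse estimate} $\tilde x(t)$ is $\Dec(Y(t-n))$ propagated through $n$ steps of the noiseless dynamics with the known inputs. For $t<n$ we propagate the zero vector from time $0$. Let $\hat x(t)$ be the filter's prediction, and put
\[
e=x-\hat x,\qquad r_j=y_j-c_j^\top\hat x,\qquad \rho_j=Y_j-O_j\hat x.
\]
For a time interval $\mathcal I$ of length $\tau$, write $\ip ab=\sum_{t\in\mathcal I}a(t)b(t)^\top$. Let $\Delta=\sqrt T\ell$, and let $\mathbf 1_j$ be the $j$th unit vector.

\paragraph*{Decoding the correlations}
For $j\in\s$, estimate $\ip e{r_j}$ by applying $\Dec$ to the vectors
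\begin{equation}\label{eq:d1}
\ip{\rho_i}{r_j}-\tau\sigma_v^2\,\delta_{ij}\mathbf 1_1,\qquad i\in[p].
\end{equation}
To estimate $\ip ee$, form the matrices
\begin{equation}\label{eq:d2}
\ip{\rho_i}{\rho_{i'}}-\tau\,\E[z_iz_{i'}^\top],\qquad i,i'\in[p],
\end{equation}
with the expectation taken in the attack-free model. For each $i'$, decode them column by column over $i$ to get a matrix $X_{i'}$. Then decode the matrices $X_{i'}^\top$ column by column over $i'$. Since $\tilde v_j=r_j-c_j^\top e$ and $\ip{r_i}{r_j}$ is observed, bilinearity now gives estimates of
\begin{equation}\label{eq:stat}
\ip e{\tilde v_j}\quad\text{and}\quad\ip{\tilde v_\s}{\tilde v_j}-\tau\sigma_v^2\mathbf 1_j,\qquad j\in\s .
\end{equation}

\paragraph*{Secure state filtering algorithm}
Algorithm~\ref{alg:lin} removes a sensor if its output is far from the coarse estimate, or if its correlations \eqref{eq:stat} are large. The thresholds $a_1$ and $a_2(\s)$ are specified in the analysis in Appendix~\ref{app:lin}.

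\begin{algorithm}[t]
\caption{\textsc{Secure Filtering -- linear case}}\label{alg:lin}
\begin{algorithmic}[1]
\STATE Set $\s=[p]$, $t_0=0$ and $\hat x(0)=0$.
\FOR{$t=0,\dots,T-1$}
\STATE If $t-n\ge t_0$, estimate \eqref{eq:stat} on $\mathcal I=[t_0,t-n]$. Remove each $j$ for which either estimate has norm above $a_2(\s)\Delta$.
\STATE Remove each $j$ with $|y_j(t)-c_j^\top\tilde x(t)|>a_1\sqrt\ell$.
\STATE If $\s$ has changed, set $t_0=t$ and $\hat x(t)=\tilde x(t)$.
\STATE Output $\hat x^+(t)=\hat x(t)+K_\s r_\s(t)$, and set $\hat x(t+1)=A\hat x^+(t)+Bu(t)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Some decoding is unavoidable. Let $A=2I$, and let $Y$ differ from $C\xi$ in at most $k$ entries, with $\|\xi\|\le R_0$. Simulate an attack-free trajectory $x^0(t)$ from the origin with zero input, and add $2^tY$ to its outputs. The result is an attacked output sequence for the state $x^0(t)+2^t\xi$. Any filter satisfying \eqref{eq:cov} therefore recovers $\xi$ to within $O(\sqrt{T\ell}\,2^{-T})$, and so solves the noiseless reconstruction problem.

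\section{Sparse observability: decoding by nested medians}\label{sec:coding}
In \cite{Mishra15}, sparse observability is interpreted as the minimum distance of a code whose messages are initial states. Theorem~\ref{thm:imp}(b) shows that, with noise, distance between states is not enough. In our setting the messages are \emph{laws} of the state. The output law is linear in the message even for a nonlinear plant, and Lemma~\ref{lem:signed} inverts it from any observable set. It remains to correct errors.

A \emph{voting tree} is a finite tree whose nodes are labelled by sensor sets. The root is $\emptyset$ and every leaf is observable. Each internal node $W$ has $2k+1$ children $W\cup E_1,\dots,W\cup E_{2k+1}$, where the $E_i$ are pairwise disjoint. Given numbers at the leaves, assign to each internal node the median of its children. The value at the root is the \emph{nested median}.

\begin{lemma}\label{lem:tree}
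Let $|\kappa|\le k$. If the numbers at all leaves disjoint from $\kappa$ lie in an interval, so does the nested median. A voting tree exists if and only if \eqref{eq:sparse} holds. Its depth can then be taken to be at most $\theta$, at most $m-1$ if $|\X|=m$, and equal to $1$ if $p\ge(2k+1)\theta$.
\end{lemma}
\begin{IEEEproof}
An internal node disjoint from $\kappa$ has at least $k+1$ children disjoint from $\kappa$. The first claim follows by induction from the leaves. Similarly, any set of $2k$ sensors is avoided by some path from the root to a leaf. The existence of a tree therefore implies \eqref{eq:sparse}.

Conversely, assume \eqref{eq:sparse}. A set that is not observable has at most $\theta-1$ elements, so at least $2k+1$ sensors lie outside it. Adding one sensor at a time gives depth at most $\theta$. If $p\ge(2k+1)\theta$, attach $2k+1$ disjoint sets of size $\theta$ to the root.

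Now let $|\X|=m$. Let $\mathcal L(W)\subseteq\R^\X$ be the span of the functions $\prod_{j\in W}G_j(F_j\mid\cdot)$, over all output events $F_j$. The probability of a product event over several steps is multilinear in such functions. Hence the observability of $W$ depends only on $\mathcal L(W)$.

Suppose that $W$ is not observable. Let $W'$ consist of the sensors $j\notin W$ with $\mathcal L(W\cup\{j\})=\mathcal L(W)$. Then $\mathcal L(W)$ is closed under multiplication by $G_j(F\mid\cdot)$ for all $j\in W'$, so $\mathcal L(W\cup W')=\mathcal L(W)$. Thus $W\cup W'$ is not observable, and at least $2k+1$ sensors lie outside it. Adding any one of them to $W$ increases $\dim\mathcal L$. This dimension starts at $1$ and cannot exceed $m$.
\end{IEEEproof}

For linear systems the same recursion can be run on each eigenspace, using the decomposition of \cite{MMST}.

\begin{lemma}\label{lem:lindec}
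Let \eqref{eq:lin} satisfy \eqref{eq:sparse}, and let all eigenvalues of $A$ have geometric multiplicity at most $g$. Then some decoder \eqref{eq:dec} uses only medians, sums and at most $n(2k+1)^g$ linear maps.
\end{lemma}
\begin{IEEEproof}
Fix an eigenvalue $\mu$ with spectral projector $\Pi_\mu$, and put $V(W)=\ker(A-\mu I)\cap\ker C_W$. If $V(W)$ contains $\zeta\ne0$, then \eqref{eq:sparse} gives at least $2k+1$ sensors with $c_j^\top\zeta\ne0$. Adding any one of them lowers $\dim V(W)$. This builds a tree of depth at most $g$ whose leaves have $V(W)=0$.

At a leaf, let $O_W$ stack the $O_j$, $j\in W$. The $A$-invariant space $\ker O_W$ contains no eigenvector for $\mu$, so $\Pi_\mu$ vanishes on it. Hence $\Pi_\mu=T_{\mu,W}O_W$ for some matrix $T_{\mu,W}$.

Take the nested median of the real part of each coordinate of $T_{\mu,W}Y_W$. As in Lemma~\ref{lem:tree}, this estimates $\mathrm{Re}\,\Pi_\mu\xi$ to within a constant times $\max_{j\in\good}\|Y_j-O_j\xi\|$. Summing over $\mu$ gives the decoder.
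\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{FTD} H.~Fawzi, P.~Tabuada, and S.~Diggavi, ``Secure estimation and control for cyber-physical systems under adversarial attacks,'' \emph{IEEE Trans. Autom. Control}, vol.~59, no.~6, 2014.
\bibitem{ST} Y.~Shoukry and P.~Tabuada, ``Event-triggered state observers for sparse sensor noise/attacks,'' arXiv:1309.3511.
\bibitem{NM} Y.~Nakahira and Y.~Mo, ``Attack-resilient $H_2$, $H_\infty$, and $\ell_1$ state estimator,'' arXiv:1803.07053.
\bibitem{LSE} C.~Lee, H.~Shim, and Y.~Eun, ``On redundant observability: From security index to attack detection and resilient state estimation,'' arXiv:1805.02640.
\bibitem{MMST} Y.~Mao, A.~Mitra, S.~Sundaram, and P.~Tabuada, ``On the computational complexity of the secure state-reconstruction problem,'' arXiv:2101.01827.
\bibitem{KLSES} J.~Kim, C.~Lee, H.~Shim, Y.~Eun, and J.~H. Seo, ``Detection of sensor attack and resilient state estimation for uniformly observable nonlinear systems having redundant sensors,'' arXiv:1805.07944.
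\bibitem{CSH} M.~S. Chong, H.~Sandberg, and J.~P. Hespanha, ``A secure state estimation algorithm for nonlinear systems under sensor attacks,'' arXiv:2008.12697.
\bibitem{KLSJ} J.~Kim, J.~G. Lee, H.~Sandberg, and K.~H. Johansson, ``Complexity reduction for resilient state estimation of uniformly observable nonlinear systems,'' arXiv:2304.08983.
\bibitem{Mishra15} S.~Mishra, Y.~Shoukry, N.~Karamchandani, S.~Diggavi, and P.~Tabuada, ``Secure state estimation: Optimal guarantees against sensor attacks in the presence of noise,'' in \emph{IEEE ISIT}, 2015, arXiv:1504.05566.
\bibitem{Mishra17} S.~Mishra, Y.~Shoukry, N.~Karamchandani, S.~Diggavi, and P.~Tabuada, ``Secure state estimation against sensor attacks in the presence of noise,'' \emph{IEEE Trans. Control Netw. Syst.}, 2017, arXiv:1510.02462.
\bibitem{RMCJ} X.~Ren, Y.~Mo, J.~Chen, and K.~H. Johansson, ``Secure state estimation with Byzantine sensors: A probabilistic approach,'' arXiv:1903.05698.
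\bibitem{ASNP} H.~K.~P. Anilkumar, N.~Sangwan, V.~Narayanan, and V.~M. Prabhakaran, ``Byzantine distributed function computation,'' arXiv:2503.01522.
\bibitem{SK} B.~Satchidanandan and P.~R. Kumar, ``Dynamic watermarking: Active defense of networked cyber-physical systems,'' \emph{Proc. IEEE}, vol.~105, no.~2, 2017.
\bibitem{KL} S.~Kakade and J.~Langford, ``Approximately optimal approximate reinforcement learning,'' in \emph{ICML}, 2002.
\bibitem{BSW} D.~Boneh, A.~Sahai, and B.~Waters, ``Fully collusion resistant traitor tracing with short ciphertexts and private keys,'' in \emph{EUROCRYPT}, 2006.
\bibitem{AGHSS} N.~Alon, B.~Gunby, X.~He, E.~Shmaya, and E.~Solan, ``Identifying the deviator,'' arXiv:2203.03744.
\bibitem{vH} R.~van Handel, ``Observability and nonlinear filtering,'' \emph{Probab. Theory Relat. Fields}, 2009, arXiv:0708.3412.
\bibitem{LSP} L.~Lamport, R.~Shostak, and M.~Pease, ``The Byzantine generals problem,'' \emph{ACM Trans. Program. Lang. Syst.}, vol.~4, no.~3, 1982.
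\bibitem{KSH} T.~Kailath, A.~Sayed, and B.~Hassibi, \emph{Linear Estimation}. Prentice Hall, 2000.
\end{thebibliography}

\appendix

\subsection{Algorithm~\ref{alg:lin}: performance analysis}\label{app:lin}
We prove Theorem~\ref{thm:lin}. A \emph{phase} is a maximal interval on which the set $\s$ used in line 6 is constant. In Steps 1--4, the symbols $\lesssim$ and $O(\cdot)$ hide a fixed polynomial in the quantities listed in the theorem, with $K_\s$ and $\Phi_\s$ taken for the current phase only.

We analyze a modified run in which good sensors are exempt from removal. We show that, with probability at least $1-\delta$, no good sensor meets a removal criterion in this run. On that event it coincides with the actual run.

\emph{Step 1: all signals are small.}
With probability at least $1-\delta/2$, every coordinate of $w(t)$ and $v_{\good}(t)$ with $t<T+n$ is $O(\sqrt\ell)$. Then \eqref{eq:dec} gives $\|x(t)-\tilde x(t)\|\lesssim\sqrt\ell$. Choose $a_1$ to be the resulting constant in $|y_j-c_j^\top\tilde x|\lesssim\sqrt\ell$ for good $j$. Good sensors then pass line 4, and every sensor that passes has $|\tilde v_j(t)|\lesssim\sqrt\ell$.

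The filtering error $f=x-\hat x^+$ satisfies
\begin{equation}\label{eq:rec}
f=(I-K_\s C_\s)e-K_\s\tilde v_\s,\qquad e':=Af+w,
\end{equation}
where $e'(t)=e(t+1)$ except at the last step of a phase. Each phase starts from $\tilde x$, and $\Phi_\s$ is stable. Therefore
\begin{equation}\label{eq:small}
\|e(t)\|,\ \|e'(t)\|,\ \|f(t)\|,\ \|\tilde v_\s(t)\|\lesssim\sqrt\ell .
\end{equation}

\emph{Step 2: concentration.}
Let $\mathcal G_t$ contain everything up to and including the choice of $y_\kappa(t)$. In the modified run, the set $\s$ at time $t$, the error $e(t)$ and the vector $\tilde v_\kappa(t)$ are $\mathcal G_t$-measurable. The Gaussian vector $\zeta(t)=(w(t),(z_i(t))_{i\in\good})$ is independent of $\mathcal G_t$ and is $\mathcal G_{t+n}$-measurable.

Let $a(t)\in[-1,1]$ be $\mathcal G_t$-measurable. Splitting the times modulo $n$ writes each coordinate of $\sum_{t\in\mathcal I}a(t)\zeta(t)$ as a sum of $n$ martingales with sub-Gaussian increments. Apply this to each coordinate of $e(t)$, and to $\tilde v_j(t)1\{j\in\s\}$ for $j\in\kappa$, after dividing by the bound in \eqref{eq:small} and truncating to $[-1,1]$. The truncation is inactive on the event of Step 1, and the divisor is constant within a phase. The same splitting writes each centered entry of $\ip\zeta\zeta$ as $n$ sums of independent subexponential variables.

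Use the sub-Gaussian and Bernstein tail bounds, with a union bound over coordinates and over the at most $T^2$ intervals. Outside a further event of probability $\delta/2$, every interval within a phase satisfies
\begin{equation}\label{eq:conc}
\|\ip e\zeta\|+\|\ip{\tilde v_{\s\cap\kappa}}\zeta\|+\|\ip\zeta\zeta-\tau\E\zeta\zeta^\top\|\lesssim\Delta .
\end{equation}

\emph{Step 3: the correlation test.}
For good $i$ we have $\rho_i=O_ie+z_i$, and for $j\in\s$ we have $r_j=c_j^\top e+\tilde v_j$. If $j$ is good, then $\tilde v_j$ is a coordinate of $\zeta$ and $\E[z_i\tilde v_j]=\sigma_v^2\delta_{ij}\mathbf 1_1$. By \eqref{eq:conc}, the vector \eqref{eq:d1} is therefore $O_i\ip e{r_j}+O(\Delta)$ for every good $i$.

Likewise, \eqref{eq:d2} equals $O_i\ip eeO_{i'}^\top+O(\Delta)$ for good $i$ and $i'$. By \eqref{eq:dec}, $X_{i'}=\ip eeO_{i'}^\top+O(\Delta)$ for good $i'$. The second decoding then returns $\ip ee+O(\Delta)$. Hence all estimates of \eqref{eq:stat} have error $O(\Delta)$.

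For good $j$, the true values \eqref{eq:stat} are $O(\Delta)$ by \eqref{eq:conc}. Choose $a_2(\s)$ to be the sum of the constants in these last two bounds. Then no good sensor fails line 3. Consequently $\s\supseteq\good$ in the actual run, and there are at most $k+1$ phases.

\emph{Step 4: the error covariance.}
Now let $\mathcal I$ be a whole phase. Every $j\in\s$ passed the test on $\mathcal I$ with its last $n$ steps deleted, if that interval is nonempty. By \eqref{eq:small}, the deleted steps contribute $O(\ell)$. Hence
\[
\ip e{\tilde v_\s}=O(\Delta),\qquad\ip{\tilde v_\s}{\tilde v_\s}=\tau\sigma_v^2I+O(\Delta).
\]
Also, \eqref{eq:conc} gives $\ip fw=O(\Delta)$ and $\ip ww=\tau\sigma_w^2I+O(\Delta)$, while \eqref{eq:small} gives $\ip{e'}{e'}=\ip ee+O(\ell)$. With $\Psi=I-K_\s C_\s$, \eqref{eq:rec} yields
\begin{align}
\ip ff&=\Psi\ip ee\Psi^\top+\tau\sigma_v^2K_\s K_\s^\top+O(\Delta),\label{eq:ff}\\
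\ip ee&=A\ip ffA^\top+\tau\sigma_w^2I+O(\Delta).
\end{align}
The pair $(\tau\Sigma_\s,\tau P_\s)$ solves these equations without the error terms. So $X=\ip ee-\tau P_\s$ satisfies $X=\Phi_\s X\Phi_\s^\top+O(\Delta)$. Iterating gives $X=O(\Delta)$, and then \eqref{eq:ff} gives $\ip ff=\tau\Sigma_\s+O(\Delta)$. Since $\Sigma_\s\preceq\Sigma_{\good}$, summing over the phases proves \eqref{eq:cov}.

\emph{Step 5: LQG control.}
Let $\Pi$ be the stabilizing solution of the control Riccati equation. Put $\Omega=Q_u+B^\top\Pi B$ and $F=\Omega^{-1}B^\top\Pi A$, and let $u=-F\hat x^+$. Completing the square gives
\begin{align*}
x^\top Q_xx+u^\top Q_uu={}&x^\top\Pi x-x(t+1)^\top\Pi x(t+1)\\
&+f^\top F^\top\Omega Ff+w^\top\Pi w\\
&+2(Ax+Bu)^\top\Pi w .
\end{align*}
We have $x(t+1)=(A-BF)x+BFf+w$ with $A-BF$ stable. By \eqref{eq:small}, $x$ and $u$ are $O(\sqrt\ell)$, where constants may now depend on the control data too. As in Step 2, the last term sums to $O(\Delta)$ outside a further event of probability $\delta$.

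Telescoping, and using \eqref{eq:cov} and \eqref{eq:conc}, bounds the total cost by
\[
T\big(\sigma_w^2\,\mathrm{tr}\,\Pi+\mathrm{tr}(F^\top\Omega F\,\Sigma_{\good})\big)+O(\Delta).
\]
The coefficient of $T$ is the classical optimal LQG cost for the sensors $\good$. This completes the proof.

\subsection{Impossibility results and the generic threshold}\label{app:imp}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:imp}(b)]
Let $x(t)$ be i.i.d.\ uniform on three points. Define functions of the state by $a_1=a_2=a=(-3,1,2)/3$ and $a_3=(1,-5,4)/5$. Sensor $j$ outputs $y_j=\pm1$ with probability $(1+a_j(x)y_j/4)/2$. Each $a_j$ is injective, so each sensor distinguishes the states. Also $\E a=\E aa_3=0$, so $\E[a\mid y_3]=0$.

Use the loss $(u-a(x))^2$ with $u\in[-1,1]$, and let $c$ be a quarter of it. Put $v=\E a^2=14/27$. If only one of sensors $1$ and $2$ is attacked, the oracle can use $u=vy_j/4$ for the other one. Its loss is at most $v-(v/4)^2$.

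Consider the attack that flips $y_1$ and the attack that flips $y_2$. The conditional law of the outputs given $x$ is
\[
\tfrac18\Big(1-\tfrac{a^2y_1y_2}{16}\pm\tfrac{a(y_2-y_1)}4\Big)\Big(1+\tfrac{a_3y_3}4\Big),
\]
with the sign depending on the attack. The signed term vanishes when we average over $x$. The two attacks therefore give the same i.i.d.\ output law, and past outputs carry no information about the attack or the current state.

Under an equal mixture of the attacks the signed term cancels. Since $|a|\le1$ and $\E[a\mid y_3]=0$, we get $|\E[a\mid y]|\le\frac{1/16}{1-1/16}=\frac1{15}$. So the mean of the two losses of any estimator is at least $v-1/15^2$ at every step. This exceeds $v-(v/4)^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:imp}(c)]
Let $x(t)$ be i.i.d.\ uniform on $\{\pm1\}$, and let each of three sensors flip it with probability $1/4$. Then $\theta=1$. Take $c=(u-x)^2/4$ with $u\in[-1,1]$.

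An adversary at sensor $j$ ignores $x$ and draws $y_j$ from its attack-free conditional law given the other two outputs. The output law is then the same for every $j$. Under this attack the conditional mean of $x$ given all outputs is $m_j=\E[x\mid y_i,\ i\ne j]$. The expected cost of $u$ is thus at least $J(\good)+\E(u-m_j)^2/4$. But
\[
\E(u-m_1)^2+\E(u-m_2)^2\ge\tfrac12\E(m_1-m_2)^2,
\]
and the right side is a positive constant.
\end{IEEEproof}

\begin{lemma}\label{lem:mix}
Assume \eqref{eq:mix} and put $D=1+2/\alpha^2$. From any initial law, every policy on $\s$ has expected $H$-step cost at least $HJ(\s)-D$. Conversely, let $\pi'$ apply one fixed input and then an $H$-step policy whose cost from $\nu$ is within $1/\alpha$ of optimal. Then $J_{H+1}(\pi')\le J(\s)+D/H$.
\end{lemma}
\begin{IEEEproof}
Let $v_H$ be the infimum of the expected $H$-step cost over policies on $\s$ and initial states. Let $v_H(\nu)$ be the infimum for the initial law $\nu$. Clearly $v_{H+1}\le v_H+1$.

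After the first step of an $(H+1)$-step policy, the continuation has a cost function $\varphi\ge v_H$ of the next state, with $\int\varphi\,d\nu\ge v_H(\nu)$. The lower bound in \eqref{eq:mix} gives $v_{H+1}-v_H\ge\alpha(v_H(\nu)-v_H)$. Hence $v_H(\nu)\le v_H+1/\alpha$.

The continuation of $\pi'$ therefore has $\int(\varphi-v_H)\,d\nu\le2/\alpha$. The upper bound in \eqref{eq:mix} gives
\[
HJ(\s)\le(H+1)J_{H+1}(\pi')\le v_H+D.
\]
Finally, repeat any $H'$-step policy $\pi$ on $\s$ a total of $H$ times. The cost is at least $H'v_H$ and at most $HH'J_{H'}(\pi)$. So $v_H\le HJ(\s)$, and both claims follow.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:hmm}]
Almost every $P$ has positive entries, so \eqref{eq:mix} holds with $\nu$ uniform. Let $g_j(x)$ be the probability that sensor $j$ emits a fixed symbol in state $x$. The determinant of $[g_j,Pg_j,\dots,P^{m-1}g_j]$ is a polynomial in the parameters. It is nonzero when $P$ is a cyclic shift and $g_j$ is the indicator of one state. Hence it is nonzero almost everywhere, and then $\theta=1$.

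If $k<p/2$, Theorems~\ref{thm:ach} and~\ref{thm:red} apply with $d=1$ and $L=m$. The signed samples are obtained by inverting the matrices above. The optimal policy from $\nu$ is the Bayes filter, and by Lemma~\ref{lem:mix} a horizon $H=O(\alpha^{-2}\epsilon^{-1})$ suffices. The polynomial bound now follows from \eqref{eq:finite}.

If $p\le2k$, split the sensors into sets $\s_1\ni1$ and $\s_2$, each of size at most $k$. Let $\s_i$ report on $x^i$, where $x^1$ and $x^2$ are independent stationary copies of the chain. For each $i$, this output law is produced by an attack with good set $\s_i$ and true state $x^i$.

Let $\mu_i(t)$ be the conditional law of $x^i(t)$ given the outputs of $\s_i$ up to time $t$. In case $i$, the expected cost of $u$ is that of $\mu_i$ plus $\frac12\E\|u-\mu_i\|^2$. By independence of the copies, the two excess terms sum to at least
\[
\tfrac14\E\|\mu_1-\mu_2\|^2\ge\tfrac14\,\mathrm{tr}\,\mathrm{Cov}\big(\E[\mathbf 1_{x^1(t)}\mid y_1(t)]\big).
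\]
The right side does not depend on $t$, and it is positive because $g_1$ is not constant. By Lemma~\ref{lem:mix}, the average cost of $\mu_i$ over $T$ steps is at least $J(\s_i)-D/T$. No estimator can therefore match the oracle in both cases.
\end{IEEEproof}

\subsection{Secure prediction}\label{app:pred}
Suppose now that $u(t)$ is chosen before $y(t)$ arrives, and that the adversary also sees $y_{\good}(t)$ and $x(t+1)$ before reporting. This corresponds to assumptions (A1)--(A2) of \cite{Mishra15}. Define $J$ using policies of this kind. Then Theorem~\ref{thm:ach} remains true. Our proof in this case searches over subsets, so we do not obtain the bound of $k+1$ policies.

List the sets with $|\s|\ge p-k$ in increasing order of $J_H(\pi_\s)$, and start with the first. Play the rounds of Algorithm~\ref{alg:main}, applying Lemma~\ref{lem:signed} to the precompact family $\{c(\cdot,u):u\in\U\}$ in place of $\mathcal D$. In an audit, let $u$ be the input that $\pi_\s$ would have applied at step $\tau$, and add $(H/\eta)\psi_Wc(\xi_W,u)$ to a sum $S_W$. When the nested median of these sums exceeds $NHJ_H(\pi_\s)+r_N$, move to the next set and reset the sums and the counter $N$.

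Given $x(\tau)$ and $u$, the outputs of a good leaf from step $\tau$ onward have their attack-free law. So the conditional mean of each increment of $S_W$ is within $H\epsilon/k$ of the expected cost of an ordinary round. Run the algorithm with $\delta$ divided by the number of sets. As in \eqref{eq:track}, with probability at least $1-\delta$ the nested median is always within $r_N$ of the sum of these expected costs.

On this event $\good$ is never abandoned, so every set used has $J_H(\pi_\s)\le J_H(\pi_{\good})$. As in Steps 3 and 4 of the proof of Theorem~\ref{thm:red}, $N$ rounds with one set cost at most
\[
NH\big(J_H(\pi_{\good})+3\epsilon\big)+4M\sqrt{2N\lambda_N}.
\]
There are finitely many sets, so the square-root terms total $o(T)$. The stages in the proof of Theorem~\ref{thm:ach} now apply unchanged.

\end{document}
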